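\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled, linesnumbered]{algorithm2e}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\omp}{\operatorname{OMP}}
\newcommand{\womp}{\operatorname{WOMP}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\hvp}{\textup{HVP}}
\newcommand{\reserve}{\operatorname{Reserve}}
\newcommand{\lev}{\operatorname{lev}}

\title{Deterministic online matching under long augmenting paths\\ and restricted vertex reassignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic online bipartite matching with a recourse budget on every vertex. In $\omp_{2k+1}(s,t)$, an arriving vertex may be matched along an augmenting path of length at most $2k+1$. Offline vertices may change partners at most $s$ times, and online vertices at most $t$ times. Llancam\'an and Soto found the optimal competitive ratio for $k=1$. We consider all path lengths.

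Let $m=\min\{k,s\}$. We prove that the optimal ratio is $(m+1)/(m+2)$ for $t=\infty$, and the Fibonacci ratio $F_{2m+2}/F_{2m+3}$ for $t=1$, for every $k$ and $s$. We also determine it for every $t$ in three families: $s=1$ with any path length, $s=2$ with unrestricted paths, and $s>t$ with paths of length $5$. All these values are given by one recursion in $m$ and $t$. The recursion is not the answer everywhere: the optimal ratio for $\omp_5(2,t)$ is $3/4-\Theta(1/t)$, whereas the recursion approaches $3/4$ exponentially fast. For arbitrary parameters we determine the distance of the optimal ratio from $1$ up to a factor $O(\log t)$. Finally, when paths are unrestricted, offline weights do not lower the optimal ratio if $s=1$ or $t=\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{online bipartite matching}, the offline side $L$ of a bipartite graph is given at the start, and the vertices of the online side $R$ appear one at a time with their edges. When matches are final, the best competitive ratio is $1/2$ for deterministic algorithms and $1-1/e$ for randomized ones~\cite{KVV}. A deterministic algorithm can do better if it may match the new vertex along an augmenting path. Each internal vertex of that path changes partner, and we say that it is \emph{reassigned}.

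\paragraph{Budgets on vertex reassignments.}
Llancam\'an and Soto~\cite{LS} introduced the model $\omp_K(s,t)$. Paths have length at most $K$, and during the whole execution an offline vertex may be reassigned $s$ times and an online vertex $t$ times. Their main theorem settles $K=3$. For $s\ge1$, the optimal deterministic ratio is
\[
\gamma_t=\frac{2\cdot 2^t-1}{3\cdot 2^t-1},\qquad \gamma_\infty=\frac23 .
\]
In particular, the offline budget \emph{collapses}: one reassignment is as good as infinitely many.

\paragraph{Longer augmenting paths.}
The analysis in~\cite{LS} relies on a path of length $3$ having only one matched edge. For longer paths, that paper shows that $\omp_5(1,\infty)$ has ratio at most $5/7$, below the unbudgeted value $3/4$. We ask what replaces $\gamma_t$ for longer paths, and what replaces the collapse.

\subsection{Our results}

Write $K=2k+1$, so that a path has at most $k$ matched edges. Let $\rho^*(k,s,t)$ be the optimal deterministic ratio for $\omp_{2k+1}(s,t)$. Each parameter may be infinite. Throughout the paper,
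\[
m=\min\{k,s\}.
\]
If $m=0$ or $t=0$ there is no recourse and $\rho^*=1/2$, so we assume $m,t\ge1$. Define
\begin{equation}\label{eq:Gamma}
S_t(x)=\sum_{i=0}^t x^i,\qquad
\Gamma_{0,t}=\frac12,\qquad
\Gamma_{m,t}=\frac{S_t(\Gamma_{m-1,t})}{1+S_t(\Gamma_{m-1,t})},\qquad
\Gamma_{\infty,t}=\lim_{m\to\infty}\Gamma_{m,t}.
\end{equation}
For finite $t$, the limit is the root of $x^{t+1}+x=1$ in $(0,1)$.

\paragraph{Optimal unweighted ratios.}
The first step of the recursion is $\gamma_t$. Our main result shows that the later steps are optimal ratios as well. The Fibonacci numbers are indexed so that $F_0=0$ and $F_1=1$.

\begin{theorem}\label{thm:main}
We have $\rho^*(k,s,t)=\Gamma_{m,t}$ in each of the following cases.
\begin{enumerate}[label=(\alph*), itemsep=0pt]
\item $t=\infty$. The ratio is $(m+1)/(m+2)$, read as $1$ for $m=\infty$.
\item $t=1$. The ratio is $F_{2m+2}/F_{2m+3}$, that is, $\frac35,\frac8{13},\frac{21}{34},\dots$, and $(\sqrt5-1)/2$ for $m=\infty$.
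\item $m=1$. The ratio is $\gamma_t$.
\item $k=2$ and $s\ge t+1$, or $k=\infty$ and $s=2$. The ratio is $S_t(\gamma_t)/(1+S_t(\gamma_t))$.
\item $m=\infty$ and $t=2$. The ratio is the real root $0.6823\ldots$ of $x^3+x=1$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{LS} is the case $k=1$ of (c). For $t\in\{1,\infty\}$, the offline budget collapses exactly at $s=k$. The ratio of $\omp_5(1,\infty)$ is $2/3$.

\paragraph{The remaining parameters.}
It is natural to guess that $\rho^*=\Gamma_{m,t}$ always, or at least that $\rho^*$ depends on $k$ and $s$ only through their minimum. Both guesses are false.

\begin{theorem}\label{thm:failure}
For finite $t$, we have $\rho^*(2,2,t)\le (3t+2)/(4t+3)$. Moreover,
\[
\rho^*(2,2,t)=\tfrac34-\Theta(1/t),
\qquad\text{while}\qquad
\rho^*(2,t+1,t)=\rho^*(\infty,2,t)=\tfrac34-O\bigl((2/3)^t\bigr).
\]
\end{theorem}

For arbitrary parameters we prove the following bounds.

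\begin{theorem}\label{thm:general}
For all $k,s,t\ge1$,
\[
\max\Bigl\{\frac1{m+2},\frac1{t+2}\Bigr\}\ \le\ 1-\rho^*(k,s,t)\ \le\ \frac1{m+2}+\frac{\log_2(1+\min\{m,t\})}{t},
\]
where the last term is $0$ for $t=\infty$. Also, $\rho^*(\infty,\infty,t)\ge\Gamma_{\infty,t}$ for every $t$.
\end{theorem}

These bounds are within a constant factor when $m\log m=O(t)$. We do not determine $\rho^*$ for every triple. In particular, we leave open whether $1-\rho^*(\infty,\infty,t)$ has order $1/t$, order $(\log t)/t$, or an order in between.

\paragraph{Algorithms and upper bounds.}
Most of our guarantees come from one algorithm, \emph{Highest-Value-Path} (\hvp). It gives each offline vertex a value that decreases with its distance to a free vertex and with the budget already spent on the way there. The dual cost of an augmentation then telescopes along the path, whatever its length.

Our main adversary uses values that satisfy the same relations with equality. It proves the bound $\Gamma_{m,t}$ against all algorithms when $t\le2$ or $m\le2$. For the other parameters, it shows that an algorithm can beat $\Gamma_{m,t}$ only by moving online vertices back to former partners (Theorem~\ref{thm:ub-main}).

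\paragraph{Weighted results.}
For $K=3$, offline weights lower the optimal ratio to $2-\sqrt2$ for budgets $(1,1)$ and to $(\sqrt5-1)/2$ for budgets $(1,\infty)$~\cite{LS}. We show that this loss is caused by the length limit. With unrestricted paths, the weighted ratio is $\gamma_t$ for $s=1$ and every $t$, and it is $(s+1)/(s+2)$ for $t=\infty$ and every $s$ (Theorem~\ref{thm:weighted}).

\subsection{Related work}

\paragraph{Replacements and augmentations.}
A maximum matching can be maintained with $O(n\log^2n)$ replacements in total~\cite{BHR}; see~\cite{BBPSZ} for recent work on the limits of that analysis. Closer to us, Bosek, Leniowski, Sankowski, and Zych~\cite{BLSZ} guide augmenting paths by ranks that count the uses of each offline vertex. They obtain a $(1-\varepsilon)$-approximation with ranks of order $1/\varepsilon$.

\paragraph{Hard budgets.}
Shin, Kim, Lee, and An~\cite{SKLA} proved $\rho^*(k,\infty,\infty)=(k+1)/(k+2)$. In view of~\cite{BLSZ,SKLA}, the guarantee in Theorem~\ref{thm:main}(a) is essentially known. The new part of that case is the upper bound for finite $s$. In case (c), the guarantee is that of~\cite{LS}, and our adversary generalizes the pools, witnesses, and blockers used there.

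For edge arrivals with $t$ changes per edge, a doubling algorithm loses a fraction $O((\log t)/t)$ of the optimum, and a loss of $\Omega(1/t)$ is unavoidable~\cite{AMP,ADJ}. That algorithm makes arbitrary updates. Ours must use a single path from the arriving vertex.

\paragraph{Prices.}
Our values are a variant of the prices in auction algorithms~\cite{Ber,DGS}; a multiplicative version that supports vertex insertions appears in~\cite{ZH}. Charging exponentially for used budget is a standard idea from online routing~\cite{AAP}. The Fibonacci ratios of case (b) also arise for a multi-pass matching algorithm without recourse~\cite{BPS}.

\section{Preliminaries and Baseline Techniques}

\subsection{Model and Primal--Dual Template}

We use the model of~\cite{LS}. When $j\in R$ arrives, the algorithm either leaves it unmatched forever or augments along a path
\begin{equation}\label{eq:path}
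[\,j\ x_d\ y_d\ \cdots\ x_1\ y_1\ x_0\,],\qquad 0\le d\le k,
\end{equation}
where $x_0\in L$ is free and the edges $x_iy_i$ are matched. This reassigns $x_i\in L$ and $y_i\in R$ for $1\le i\le d$. A vertex is \emph{exhausted} when its budget is spent, and a matched edge with an exhausted endpoint is \emph{frozen}. The path is \emph{feasible} if it has no frozen edge.

We write $r(y)$ for the remaining budget of $y\in R$, with $\infty-1=\infty$. The \emph{count} $c(x)$ of $x\in L$ is the number of times it has received a new partner. Thus a matched $x$ can be reassigned only if $c(x)\le s$.

Offline vertices have weights $w(x)\ge0$, all equal to $1$ except in Section~\ref{sec:weighted}. Let $\alg$ and $\opt$ be the total weight of the offline vertices covered by the algorithm and by an optimal matching. An algorithm is $\rho$-competitive if $\alg\ge\rho\cdot\opt$ on every instance, and $\rho^*$ is the supremum of the achievable $\rho$.

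\begin{lemma}[Primal--dual template]\label{lem:template}
Let $M$ be the final matching. Suppose that numbers $u(x)\in[0,w(x)]$ and $\beta_y\ge0$ satisfy $u(x)=w(x)$ for free $x\in L$, $\beta_y=0$ for unmatched $y\in R$, and $\beta_y\ge u(x)$ for every edge $xy$. Call $\beta_y-u(x)$ the \emph{excess} of $y$ when $xy\in M$. If the total excess is at most $\lambda\cdot\alg$, then $\opt\le(1+\lambda)\alg$.
\end{lemma}

\begin{proof}
Put $\alpha_x=w(x)-u(x)\ge0$. Then $\alpha_x+\beta_y\ge w(x)$ on every edge, so $\opt\le\sum_x\alpha_x+\sum_y\beta_y$. The right side is $\alg$ plus the total excess.
\end{proof}

\subsection{The recursion}

Let $\Phi_t=S_t/(1+S_t)$, so that $\Gamma_{m,t}=\Phi_t(\Gamma_{m-1,t})$. We will use the identity $1/\Phi_t(x)-1=1/S_t(x)$.

For finite $t$, the map $\Phi_t$ is continuous and increasing on $[0,1]$, and $\Phi_t(x)-x$ has the sign of $1-x-x^{t+1}$. Hence its iterates converge to the root of $x^{t+1}+x=1$ from every starting point in $[0,1]$. The closed forms in Theorem~\ref{thm:main} follow from
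\[
\Phi_\infty(x)=\frac1{2-x},\qquad \Phi_1(x)=\frac{1+x}{2+x},\qquad S_t(1/2)=2-2^{-t}.
\]

\section{The Highest-Value-Path Algorithm}

\subsection{Algorithm overview}

The algorithm is specified by maps $U_{r,c}$. If the best neighbor of a matched vertex $y$ has value $v$, then the partner $x$ of $y$ has value $U_{r(y),c(x)}(v)$.

Formally, let $V\subseteq[0,\infty)$ be a compact set containing $0$ and all weights, and let each $U_{r,c}\colon V\to V$ be nondecreasing. For $u\in V^L$, put $\beta_y(u)=\max_{x\in N(y)}u(x)$, where an empty maximum is $0$. Define
\[
T(u)(x)=
\begin{cases}
w(x)&\text{if $x$ is free},\\
U_{r(y),c(x)}\bigl(\beta_y(u)\bigr)&\text{if $x$ is matched to $y$}.
\end{cases}
\]
The map $T$ is monotone on the complete lattice $V^L$. By the Knaster--Tarski theorem it has a least fixed point, which lies below every $u$ with $T(u)\le u$. This fixed point is the vector $u$ of current \emph{values}, and we write $\beta_y=\beta_y(u)$.

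\begin{algorithm}[ht]
\DontPrintSemicolon
\ForEach{arrival $j\in R$}{
 Compute the values $u$ for the current matching\;
 \If{$\beta_j>0$}{
  Start a path at $j$, and extend it to a neighbor $x$ of highest value\;
  \While{$x$ is matched}{
   Extend the path to the partner $y$ of $x$\;
   Let $x$ be a neighbor of $y$ of highest value, and extend the path to $x$\;
  }
  Augment along the path\;
 }
}
\caption{Highest-Value-Path (\hvp)}
\end{algorithm}

The analysis uses maps $z_c\colon V\to\mathbb R$. The number $z_c(v)$ is the excess we can afford to give a new vertex that takes an offline vertex of count $c$ and value $v$.

\begin{definition}[Rule]
The maps $U_{r,c}$ and $z_c$ form a \emph{$\lambda$-rule} if the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}, itemsep=0pt]
\item $U_{0,c}=0$, $U_{r,c}(0)=0$, and $U_{r,c}(v)<v$ for $v>0$. Both $U_{r,c}(v)$ and $v-U_{r,c}(v)$ are nondecreasing in $v$.
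\item $z_0(w(x))\le\lambda w(x)$ for all $x\in L$.
\item $v-U_{t,c'+1}(v)\le z_{c'}(v)$.
\item $U_{r,c}(v)+z_c(U_{r,c}(v))\le z_{c'}(v)+U_{r-1,c'+1}(v)$ whenever $U_{r,c}(v)>0$.
\end{enumerate}
Conditions \textup{(R3)} and \textup{(R4)} are required only when $v>0$ is a possible value of an offline vertex of count $c'$. We omit the index $c$ when the maps do not depend on it.
\end{definition}

\begin{lemma}\label{lem:hvp}
With a $\lambda$-rule, \hvp{} respects the online budgets and satisfies $\opt\le(1+\lambda)\alg$. It also respects the offline budgets and the length limit in either of these cases:
\begin{enumerate}[label=(\roman*), itemsep=0pt]
\item $k=\infty$, and $U_{r,c}=0$ for all $c>s$;
\item all weights are $1$, and some nondecreasing $U\colon V\to V$ has $U_{r,c}\le U$ for all $r,c$, and its $(m+1)$-st iterate satisfies $U^{m+1}(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
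Suppose that $\beta_j>0$. By (R1), the values of the offline vertices increase strictly along the path. So the path is simple and ends at a free vertex. Write it as in~\eqref{eq:path}, and let $v_i=u(x_i)$, $c_i=c(x_i)$, and $r_i=r(y_i)$. Then
\[
\beta_j=v_d,\qquad \beta_{y_i}=v_{i-1},\qquad v_i=U_{r_i,c_i}(v_{i-1})>0,\qquad v_0=w(x_0).
\]
In particular $r_i\ge1$, so the online budgets are respected.

Let $T'$ be the map defined by the new matching. Each $x_i$ now has a partner $y$ with $\beta_y(u)=v_i$, so $T'(u)(x_i)\le v_i$. Off the path, $T'(u)$ agrees with $u$. Thus $T'(u)\le u$. It follows that the values, and hence the numbers $\beta_y$, never increase.

By (R1), a decrease of $\beta_y$ cannot raise the excess of $y$. We may therefore bound the new excesses using the old numbers $\beta_y$. The total excess grows by at most
\begin{align*}
&v_d-U_{t,c_d+1}(v_d)+\sum_{i=1}^d\bigl(v_i-U_{r_i-1,c_{i-1}+1}(v_{i-1})\bigr)\\
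&\qquad\le z_{c_d}(v_d)+\sum_{i=1}^d\bigl(z_{c_{i-1}}(v_{i-1})-z_{c_i}(v_i)\bigr)
= z_0(v_0)\le\lambda w(x_0),
\end{align*}
by (R3), (R4), and (R2). Meanwhile $\alg$ grows by $w(x_0)$. An unmatched vertex has $\beta_j=0$ from its arrival on. So Lemma~\ref{lem:template} applies.

In case (i), $v_i>0$ implies $c_i\le s$. In case (ii), we have $v_i\le U^i(1)$, so $d\le m$. Also, when a vertex of value $v$ receives a new partner, its value drops to at most $U(v)$. Hence $v_i\le U^{c_i}(1)$, and so $c_i\le m$.
\end{proof}

\subsection{A guarantee for all parameters}

If $m=t=\infty$, one can maintain a maximum matching. The next theorem covers everything else.

\begin{theorem}\label{thm:affine}
Suppose that $m$ and $t$ are not both infinite. Let $a=1/(m+1)$. Let $b=0$ if $t=\infty$, and otherwise let $b\in(0,1)$ solve $(a+b)(1+b)^t=1$. Then $\rho^*(k,s,t)\ge1/(1+a+b)$.
\end{theorem}

\begin{proof}
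Take $V=[0,1]$, $z(v)=a+bv$, and $U_r(v)=v-e_r(v)$, where
\[
e_r(v)=\min\bigl\{v,\ \max\{(1+b)^{-r}v,\ a+bv\}\bigr\}.
\]
For $t=\infty$ we read $(1+b)^{-r}$ as $0$. The function $e_r$ is nondecreasing, $1$-Lipschitz, and positive for $v>0$, and $e_0(v)=v$. This gives (R1). Condition (R2) holds with $\lambda=a+b$. Condition (R3) holds because $(1+b)^{-t}v\le(a+b)v\le z(v)$.

If $U_r(v)>0$, then $e_r(v)$ equals the inner maximum, so $e_{r-1}(v)\le(1+b)e_r(v)$. Therefore
\[
U_r(v)-U_{r-1}(v)\le b\,e_r(v)=z(v)-z(U_r(v)),
\]
which is (R4). For finite $m$, apply Lemma~\ref{lem:hvp}(ii) with $U(v)=\max\{0,v-a\}$. For $m=\infty$, apply Lemma~\ref{lem:hvp}(i).
\end{proof}

For $t=\infty$ this ratio is $(m+1)/(m+2)$. For $m=\infty$ it is $x=1/(1+b)$ with $x^{t+1}+x=1$. In both cases it equals $\Gamma_{m,t}$.

\subsection{The case $t=1$}

\begin{theorem}\label{thm:fib}
For finite $m$, we have $\rho^*(k,s,1)\ge F_{2m+2}/F_{2m+3}$.
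\end{theorem}

\begin{proof}
Let $V$ consist of the numbers $v_i=F_{2i}/F_{2m+2}$ for $0\le i\le m+1$. Put $U_0=0$ and $U_1(0)=z(0)=0$. For $i\ge1$, put
\[
U_1(v_i)=v_{i-1},\qquad z(v_i)=v_i-v_{i-1}=F_{2i-1}/F_{2m+2}.
\]
Then (R1) holds, (R2) holds with $\lambda=F_{2m+1}/F_{2m+2}$, and (R3) is an equality. Condition (R4) reads $F_{2i-2}+F_{2i-3}\le F_{2i-1}$ for $i\ge2$. Apply Lemma~\ref{lem:hvp}(ii) with $U=U_1$.
\end{proof}

With this rule, \hvp{} takes a shortest feasible augmenting path, provided it has at most $m$ matched edges.

\subsection{The case $\omp_\infty(2,t)$}

In this subsection and the next, $t$ is finite and we use the constants
\[
\gamma=\gamma_t,\qquad \mu=\frac1{S_t(1/2)},\qquad \lambda=\frac1{S_t(\gamma)},\qquad
p_r=\lambda\sum_{i=1}^r\gamma^i,\qquad h_r=\mu\sum_{i=1}^r2^{-i}.
\]
Thus $\gamma=1/(1+\mu)$, $\Gamma_{2,t}=1/(1+\lambda)$, and $1/2<\mu<1$. The definitions give
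\begin{equation}\label{eq:ph}
p_t=1-\lambda,\qquad h_t=1-\mu,\qquad (1+\mu)p_r=\lambda+p_{r-1},\qquad 2h_r=\mu+h_{r-1}.
\end{equation}

\begin{lemma}\label{lem:constants}
We have $\mu(1-\lambda)\le\lambda$, and $p_r-(1-\lambda)h_r\le\lambda$ for $0\le r\le t$.
\end{lemma}

\begin{proof}
The first inequality is equivalent to $S_t(\gamma)-1\le S_t(1/2)$. Since $\gamma\le2/3$, the left side is at most $2-2(2/3)^t\le2-2^{-t}$.

Since $\gamma\ge1/2$, the quotient $p_r/h_r$ is nondecreasing for $r\ge1$. With $\xi=h_r/h_t\le1$, this gives $p_r\le\xi(1-\lambda)$. Hence $p_r-(1-\lambda)h_r\le\xi(1-\lambda)\mu\le\lambda$.
\end{proof}

\begin{theorem}\label{thm:stwo}
For finite $t$, we have $\rho^*(\infty,2,t)\ge\Gamma_{2,t}$.
\end{theorem}

\begin{proof}
Take $V=[0,1-\lambda]\cup\{1\}$ and $U_{r,c}=\theta_cW_r$, where $\theta_1=\gamma$, $\theta_2=1/2$, $\theta_c=0$ for $c\ge3$, and
\[
W_r(1)=(1+\mu)p_r,\qquad W_r(v)=2h_rv\quad\text{for }v\le1-\lambda.
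\]
Let $z_0(v)=\lambda v$, $z_1(v)=\mu v$, and $z_c(v)=v$ for $c\ge2$. Then (R2) holds.

By~\eqref{eq:ph}, $W_r(v)\le v$ and $U_{r,c}\le1-\lambda$. For (R1), it remains to compare $v=1-\lambda$ with $v=1$. By Lemma~\ref{lem:constants} and $\gamma\ge1/2$,
\[
W_r(1-\lambda)=\mu(1-\lambda)\sum_{i=0}^{r-1}2^{-i}\le\lambda\sum_{i=0}^{r-1}\gamma^i=W_r(1),
\]
and $\theta_c\bigl(W_r(1)-W_r(1-\lambda)\bigr)\le p_r-(1-\lambda)h_r\le\lambda$. These are the two monotonicity conditions.

A vertex of positive value $v$ has either $c'=0$ and $v=1$, or $c'\in\{1,2\}$ and $v\le1-\lambda$. For $c'=0,1,2$, the left side of (R3) is $\lambda$, $\mu v$, $v$, respectively, as required. The left side of (R4) is $W_r(v)$. Its right side is $\lambda+p_{r-1}$, $(\mu+h_{r-1})v$, $v$, respectively. By~\eqref{eq:ph}, the first two equal $W_r(v)$ and the third is at least $W_r(v)$. Apply Lemma~\ref{lem:hvp}(i).
\end{proof}

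\subsection{The case $\omp_5(s,t)$ for $s\ge t+1$}

This case needs a variant of \hvp{} in which each online vertex remembers its excess.

\begin{theorem}\label{thm:ktwo}
For finite $t$ and $s\ge t+1$, we have $\rho^*(2,s,t)\ge\Gamma_{2,t}$.
\end{theorem}

\begin{proof}
Call a matched offline vertex \emph{near} if its partner has a free neighbor, and \emph{far} otherwise. Each matched $y\in R$ stores a number $E_y\ge0$. Let $A_y$ be the largest value of a free or near neighbor of $y$, or $0$ if there is none. A free vertex has value $u(x)=1$, and a vertex matched to $y$ has value
\[
u(x)=\max\{0,\ A_y-E_y\}.
\]
This is not circular, since $A_y=1$ when $x$ is near. Let $z(x)$ be $\lambda$, $\mu u(x)$, or $u(x)$, according as $x$ is free, near, or far. Finally, put
\[
e_r(1)=1-p_r,\qquad e_r(A)=(1-h_r)A\quad\text{for }A\le1-\lambda.
\]
By Lemma~\ref{lem:constants}, each $e_r$ is nondecreasing.

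\paragraph{The algorithm.}
When $j$ arrives, choose a neighbor $x$ maximizing $z(x)$, preferring a free one in a tie. If there is no neighbor or $z(x)=0$, leave $j$ unmatched. Otherwise match $j$ to $x$ and set $E_j=z(x)$. Each displaced online vertex $y$, with remaining budget $r$, moves to a free or near neighbor of value $A_y$ and sets $E_y\gets\max\{E_y,e_{r-1}(A_y)\}$. All these choices use the values before the augmentation.

\paragraph{Invariants.}
We show by induction that:
\begin{enumerate}[label=(J\arabic*), itemsep=0pt]
\item every matched $y$ has $E_y\ge e_{r(y)}(A_y)$, with equality if $y$ has a free neighbor;
\item the numbers $A_y$ and $z(x)$ never increase.
\end{enumerate}
By (J1), a near vertex whose partner has remaining budget $r$ has value $p_r\le1-\lambda$. A far vertex with partner $y$ has value at most $h_{r(y)}A_y\le\mu(1-\lambda)$. Hence $z\le\lambda$ everywhere, and a vertex with a free neighbor always takes one.

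If a matched vertex has positive value, then its partner $y$ has $A_y>0$, and $r(y)\ge1$ because $e_0(A)=A$. So the path is well defined and respects the online budgets. It visits at most a far, a near, and a free offline vertex, in this order. Its length is therefore at most $5$.

A reassigned offline vertex gets a partner without free neighbors, so it is far afterwards. Far vertices stay far, and near vertices keep their values while they remain near. Hence no $A_y$ increases. A new vertex $j$ without free neighbors gets $E_j\ge\mu A_j=e_t(A_j)$, and one with a free neighbor gets $E_j=\lambda=e_t(1)$. Together with the update rule and the monotonicity of $e_r$, this preserves (J1).

It remains to check that $z(x)$ does not increase. This is clear if $x$ was free, or if it keeps both its partner and its status. If a near vertex of value $p_r$ becomes far with the same partner, its new value is at most
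\[
(1-\lambda)-(1-p_r)=p_r-\lambda\le\mu p_r,
\]
because $(1-\mu)p_r\le\mu(1-\lambda)\le\lambda$. Finally, suppose that $x$ is reassigned to $y$, and let $A$ be the value of $A_y$ before the augmentation. The choice of $x$ and the updated $E_y\ge\mu A$ give
\begin{equation}\label{eq:zdrop}
z(x)\ge\mu A\ \text{ before},\qquad z(x)\le(1-\mu)A\ \text{ after}.
\end{equation}
Since $\mu>1/2$, this proves (J2).

\paragraph{The offline budget.}
By~\eqref{eq:zdrop} and (J2), the numbers $A$ at successive reassignments of $x$ decrease strictly until one equals $0$. After that $z(x)=0$, and $x$ is never reassigned again. As $A\in\{p_0,\dots,p_t\}$, there are at most $t+1$ reassignments.

\paragraph{The ratio.}
Set $\beta_y=\max\{A_y,E_y\}$ for matched $y$, and $\beta_y=0$ otherwise. A matched $y$ has $\beta_y\ge u(x)$ for each free or near neighbor $x$ by definition. For a far neighbor, $u(x)=z(x)\le E_y$ by (J2). All neighbors of an unmatched vertex have value $0$, also by (J2). The excess of a matched $y$ is exactly $E_y$. By Lemma~\ref{lem:template}, it suffices to show that each augmentation increases $\sum_yE_y$ by at most $\lambda$.

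A direct match adds $\lambda$. Otherwise, let $A=p_r$ be the value of the near vertex on the path. Its partner adds $p_r-p_{r-1}=\lambda-\mu A$. On a path of length $3$, the new vertex adds $\mu A$. On a path of length $5$, let $y$ be the first displaced vertex and $r'=r(y)$. Then $A_y=A$ and $E_y\ge e_{r'}(A)$, so $j$ and $y$ together add
\[
(A-E_y)+\max\{0,\ e_{r'-1}(A)-E_y\}\le(2h_{r'}-h_{r'-1})A=\mu A.\qedhere
\]
\end{proof}

\section{Upper Bounds}

All instances below are adaptive, with a finite offline side fixed in advance. A \emph{root} is an online vertex with $t+2$ offline neighbors that no earlier vertex is adjacent to. A \emph{blocker} is an online vertex with a single neighbor, revealed when it has no feasible augmenting path.

\subsection{Global barriers}

\begin{theorem}\label{thm:barriers}
We have $\rho^*(k,s,t)\le(t+1)/(t+2)$ for finite $t$, and $\rho^*(k,s,t)\le(m+1)/(m+2)$ for finite $m$.
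\end{theorem}

The new part is the bound in terms of $s$. It follows from the next lemma, which makes no assumption on the rest of the graph.

\begin{lemma}\label{lem:offline}
For every integer $\ell\ge0$ and every $\varepsilon>0$, the following holds for all large $n$. Suppose that, at some moment, $P$ is a set of $n$ offline vertices, each of which can receive at most $\ell$ more new partners. Then the adversary can reveal $n$ online vertices, with neighborhoods in $P$ and a perfect matching to $P$, of which the algorithm matches at most $(\ell/(\ell+1)+\varepsilon)n$.
\end{lemma}

\begin{proof}
For $\ell=0$, reveal $n$ vertices adjacent to all of $P$. None can be matched.

Let $\ell\ge1$, and fix a size $n_1$ for which the lemma holds with $\ell-1$ and $\varepsilon/2$. We maintain a set $Q\subseteq P$ and an integer $N$, initially empty and zero. While $N+|Q|<n$, do the following.
\begin{itemize}[itemsep=0pt]
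\item If $N+|Q|\le n-n_1$ and $P\setminus Q$ contains $n_1$ vertices currently matched to \emph{universal} vertices, defined next, then apply the induction hypothesis to these $n_1$ vertices and add them to $Q$.
\item Otherwise, reveal a universal vertex, which is adjacent to all of $P$, and increase $N$ by one.
\end{itemize}
The induction hypothesis applies because each of the $n_1$ vertices has received a new partner since we started. At the end, the $N$ universal vertices can be matched to $P\setminus Q$ and the other revealed vertices to $Q$.

Let $X$ count the matched vertices among those revealed. A vertex left unmatched on arrival stays unmatched, so at the end
\begin{equation}\label{eq:X1}
X\le N+\Bigl(\frac{\ell-1}{\ell}+\frac\varepsilon2\Bigr)|Q|.
\end{equation}
Consider the last universal vertex revealed while $N+|Q|\le n-n_1$. Just before it arrived, fewer than $n_1$ of our vertices were matched outside $Q$, so $X<|Q|+n_1$. Each later use of the induction hypothesis adds $n_1$ to $|Q|$ and at most $n_1$ to $X$. Fewer than $n_1$ further universal vertices arrive. Hence, at the end, $X\le|Q|+2n_1$.

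Adding this to $\ell$ times~\eqref{eq:X1} gives $(\ell+1)X\le\ell n+\ell\varepsilon n/2+2n_1$. This suffices for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barriers}]
For finite $t$, reveal a root, which the algorithm must match. Then keep revealing a vertex adjacent only to the root's current partner, until one is left unmatched. Each success moves the root to a free vertex. After $q\le t$ successes, $\alg=q+1$ and $\opt=q+2$.

For finite $s$, Lemma~\ref{lem:offline} with $P=L$ and $\ell=s+1$ gives the bound $(s+1)/(s+2)$. For finite $k$, we use~\cite[Theorem~2]{SKLA}: if each arrival may assign or reassign at most $2k+2$ vertices, no deterministic algorithm has ratio above $(k+1)/(k+2)$.
\end{proof}

\subsection{An adaptive instance for finite online budgets}

A \emph{return} is the reassignment of an online vertex to one of its former partners.

\begin{theorem}\label{thm:ub-main}
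Let $t$ be finite. If $t\le2$ or $m\le2$, then $\rho^*(k,s,t)\le\Gamma_{m,t}$. For all other parameters, the same bound holds for deterministic algorithms that never perform a return.
\end{theorem}

\begin{proof}
If $m$ is finite, let $D=m$ and $\rho_D=1/2$. If $m=\infty$, let $D\ge1$ be any integer and $\rho_D=1$. Put $\rho_d=\Phi_t(\rho_{d+1})$ for $0\le d<D$, and $\lambda=1/\rho_0-1$. In the first case $\rho_0=\Gamma_{m,t}$. In the second, $\rho_0\to\Gamma_{\infty,t}$ as $D\to\infty$. So it suffices to force a ratio arbitrarily close to $\rho_0$ or below it.

\paragraph{Types and values.}
A \emph{type} is a word $\sigma$ of length $|\sigma|\le D$ over $\{0,\dots,t-1\}$. Starting from $u(\emptyset)=1$, define
\[
z(\sigma)=\Bigl(\frac1{\rho_{|\sigma|}}-1\Bigr)u(\sigma),\qquad
u(\sigma q)=z(\sigma)\sum_{i=1}^{t-q}\rho_{|\sigma|+1}^{\,i}\quad(|\sigma|<D,\ 0\le q\le t).
\]
Here $\sigma q$ is $\sigma$ followed by the letter $q$, and $u(\sigma t)=0$ is only a convention. For $|\sigma|<D$ we have $u(\sigma)=z(\sigma)S_t(\rho_{|\sigma|+1})$. Hence, for $q<t$,
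\begin{equation}\label{eq:types}
u(\sigma)-u(\sigma0)=z(\sigma),\qquad
u(\sigma q)-u(\sigma(q+1))=z(\sigma)-z(\sigma q).
\end{equation}
It follows that $0\le u\le1$, and that $z$ does not increase when a word is extended.

\paragraph{Preparation and definitions.}
Every online vertex other than a blocker has a \emph{class}, which is the common type of its neighbors when it arrives. A free offline vertex has type $\emptyset$. Suppose that $x$ is matched to a vertex of class $\sigma$ that has been reassigned $q$ times. Then $x$ is \emph{dead} if this edge is frozen or $|\sigma|=D$. Otherwise $x$ has type $\sigma q$. We write $u(x)$ and $z(x)$ for the numbers attached to the type of $x$, and set $u(x)=0$ for dead $x$.

A neighbor of $y\in R$ is \emph{unused} by $y$ if it has never been matched to $y$. A vertex with $t+2$ neighbors always has an unused one.

The adversary builds its own matching as it goes. An online vertex is \emph{open} until it gets a partner in that matching, and \emph{closed} afterwards. The operation $\reserve(j,x)$ reserves $x$ for $j$ and closes $j$. Then, if the algorithm currently matches $x$ to an open vertex $y$, it calls $\reserve(y,x')$ for a neighbor $x'$ unused by $y$.

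A \emph{source} is a matched offline vertex that is not dead and whose only open neighbor is its partner.

\paragraph{The instance.}
First reveal $N$ roots, of class $\emptyset$. Then, as long as there are $t+2$ sources of one type $\sigma$, reveal a vertex of class $\sigma$ adjacent to $t+2$ of them. There is one exception. If $m=\infty$ and $|\sigma|=D$, the new vertex is adjacent to just one such source, and we call it a \emph{leaf}.

After each of these arrivals $j$, including the roots, do the following.
\begin{enumerate}[itemsep=0pt]
\item If $j$ is unmatched or is a leaf, call $\reserve(j,x)$ for a neighbor $x$ of $j$.
\item For each dead unreserved $x$, reveal a blocker $j'$ adjacent to $x$, and call $\reserve(j',x)$.
\end{enumerate}

\begin{claim}\label{clm:inv}
Throughout the construction:
\begin{enumerate}[label=(\roman*), itemsep=0pt]
\item No feasible augmenting path contains a dead vertex, and every return creates a frozen edge.
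\item No offline vertex is reserved twice. After each complete call to $\reserve$, a matched offline vertex is reserved if and only if its partner is closed.
\item Let $y$ be open of class $\sigma$. Its unused neighbors have type $\sigma$. Each former partner is dead or has a type $\sigma q'q''$, where $q'$ is smaller than the number of reassignments of $y$. Each of these neighbors that is not dead is unreserved, and has no open neighbor besides $y$ and its own partner.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the arrivals. Let $\lev(x)=0$ if $x$ is free, and $\lev(x)=|\sigma|+1$ if its partner has class $\sigma$. For a vertex that is not dead, this is the length of its type. By induction, each new partner of $x$ so far has raised $\lev(x)$ by one, except in a return, which froze the edge at $x$.

Consider a feasible path~\eqref{eq:path}. It has no frozen edge, so $\lev(x_i)=c(x_i)\le s$ for all $i$. When $y_i$ arrived, $x_{i-1}$ had level $\lev(x_i)-1$, and its level has not decreased since. Thus $\lev(x_i)\le i\le k$. So all levels on the path are at most $m$. Also, no $y_i$ is a leaf. Hence the path contains no dead vertex, and blockers do stay unmatched.

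Suppose that $y_i$ returns to $x_{i-1}$. This is at least the second reassignment of both vertices. If $t\le2$ or $s\le2$, one of them becomes exhausted. If $k\le2$, the return cannot occur, since $c(x_{i-1})\ge2$ would imply $i\ge3$. In the remaining cases the algorithm performs no returns. This proves (i).

A new vertex other than a blocker is adjacent only to sources or to new free vertices, so its arrival preserves (iii). If it is matched, then (i)--(iii) show, step by step along the path, that every $x_i$ is unreserved and every $y_i$ is open. The path can enter a neighbor described in (iii) only from $y$. So such a neighbor keeps its type unless $y$ takes it. If $y$ takes it by a return, it becomes dead. If $y$ takes an unused neighbor $x$ from a vertex $y'$ of class $\sigma'$ with $q'$ reassignments, then $y$ has class $\sigma'q'$. Thus $x$ becomes a former partner of $y'$ of the form required by (iii).

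Finally, $\reserve$ is applied only to an unreserved dead vertex or to an unused neighbor of the vertex being closed. In the second case, the only other open neighbor of the reserved vertex is its partner, which is closed next. This preserves (ii) and (iii).
\end{proof}

\paragraph{The potential.}
For an open vertex $y$ of class $\sigma$ with partner $x$, put $e(y)=u(\sigma)-u(x)\le1$. Let $X$ be the number of unmatched online vertices, and let
\[
\Psi=X+\sum_{y\text{ open}}e(y).
\]
Suppose that $j$ is left unmatched and we call $\reserve(j,x)$. The call follows unused neighbors until it reaches a free vertex. By (iii), the numbers $e(y)$ of the matched vertices it closes telescope to $1-u(x)$. Since $X$ grows by one, $\Psi$ changes by $u(x)\ge0$.

Suppose instead that $j$, of class $\sigma$, is matched along~\eqref{eq:path}. Then $j$ contributes at least $z(\sigma)=z(x_d)$ to $\Psi$. For $|\sigma|<D$ this follows from~\eqref{eq:types}. For $|\sigma|=D=m$ it holds because $z(\sigma)=u(\sigma)$. For a leaf, which is closed at once, it holds because $z(\sigma)=0$.

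Let $\sigma_i$ be the class of $y_i$. By (iii), the type of $x_{i-1}$ equals or extends $\sigma_i$. By~\eqref{eq:types}, the number $e(y_i)$ therefore grows by at least
\[
z(\sigma_i)-z(x_i)\ge z(x_{i-1})-z(x_i),
\]
where types are taken before the augmentation. The total increase is at least $z(x_0)=\lambda$. We conclude that $\Psi\ge\lambda\cdot\alg$.

\paragraph{Counting.}
Only roots have free neighbors. So every later arrival other than a blocker either reassigns a root or closes one, and the construction stops. We show that the number of open vertices is then at most a constant $C$ that depends only on $t$ and $D$.

For open $y$, let $\tau(y)$ be the type of its partner. If this partner is not a source, it has another open neighbor $y^*$, of some class $\sigma$. By (iii), either $\tau(y)=\sigma$, or $\tau(y)=\sigma q'q''$ and $\tau(y^*)=\sigma q$ with $q>q'$. In both cases $\tau(y^*)$ comes after $\tau(y)$ in lexicographic order, with a word preceding its extensions.

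Let $\nu$ be the number of types. Iterating $y\mapsto y^*$ reaches the partner of a source in fewer than $\nu$ steps. Each $y^*$ has at most $t+1$ preimages, and at most $(t+1)\nu$ sources remain. So we may take $C=\nu(t+2)^{\nu+1}$.

Match each closed vertex to its reserved neighbor and each open vertex to its current partner. By (ii), this is a matching that covers every online vertex. Hence
\[
\opt=\alg+X\ge\alg+\Psi-C\ge(1+\lambda)\alg-C.
\]
Since $\opt\ge N$, we get $\alg/\opt\le\rho_0+C/N$. Now let $N\to\infty$.
\end{proof}

\subsection{The case $\omp_5(2,t)$}

When $k=s=2$, the adversary can offer two options, of which one runs into the length limit and the other into the offline budget.

\begin{theorem}\label{thm:twotwo}
For finite $t$, we have $\rho^*(2,2,t)\le(3t+2)/(4t+3)$.
\end{theorem}

\begin{proof}
Reveal $N$ roots. All later vertices will have only matched neighbors. So an augmenting path must end by moving a root to a free vertex, and it contains no other root. In particular, the partner of a root has never been reassigned.

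We \emph{retire} one root for each online vertex that is left unmatched. An unmatched root retires itself. The roots not yet retired are \emph{available}. We also \emph{assign} a neighbor to every vertex other than a root, for use in the optimal matching.

\paragraph{The rounds.}
We play rounds while at least five roots are available. One available root $y^*$ is distinguished, and we keep the same one until it retires. A round starts with a vertex $j$ adjacent to the partners of three other available roots. If $j$ is left unmatched, assign one of these neighbors to $j$, retire its root, and end the round.

Otherwise we \emph{test} $j$ against $y^*$. A test against a root $y$ reveals a vertex $j'$ adjacent to the partner $x$ of $j$ and to the partner $p$ of $y$. There are two outcomes.
\begin{enumerate}[label=(\Alph*), itemsep=2pt]
\item The vertex $j'$ is left unmatched or takes $p$. If it takes $p$, reveal a blocker at $p$ and assign $p$ to it. The blocker cannot be matched, since a path through $j'$ and $j$ needs a third matched edge. In either case, assign $x$ to $j'$. Assign to $j$ a neighbor that is still matched to a root, and retire that root. The round ends.
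\item The vertex $j'$ takes $x$, and $j$ moves to another neighbor. Now $x$ has been reassigned twice. Reveal a blocker at $x$ and assign $x$ to it. Assign $p$ to $j'$, and retire $y$.
\end{enumerate}
If the first test has outcome (B), test $j$ again, against a fifth available root. If the outcome is (B) again, assign to $j$ its current partner and end the round.

At the end of each round, retire every available root that is exhausted. For each one, reveal a blocker at its partner and assign that partner to the blocker.

\paragraph{Counting.}
The vertices assigned in a round are distinct. They are never again partners of available roots, so they are not assigned in later rounds. Each root also has a neighbor that is never matched. Hence all online vertices can be matched, and $\opt=\alg+X$, where $X\ge N-4$ is the number of retired roots.

Define the \emph{saving} of a round as twice the number of roots it retires, minus the number of arrivals matched in it. A round with outcome (B) retires at least two roots and matches at most three arrivals. Any other round retires at least one root and matches at most two arrivals. So savings are nonnegative, and a round matches at most two arrivals more than its saving.

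The saving is zero only if $y^*$ is reassigned and stays available. Therefore any $t$ consecutive rounds include one with positive saving. Let $n$ be the number of rounds, $\Sigma$ the total saving, and $Y$ the number of arrivals matched in the rounds. Then
\[
n\le t\Sigma+t,\qquad Y\le2n+\Sigma,\qquad Y+\Sigma\le2X.
\]
These inequalities give $Y\le\frac{2t+1}{t+1}X+1$. Thus $\alg\le N+Y\le\frac{3t+2}{t+1}X+5$. Since $\opt=\alg+X$, the bound follows as $N\to\infty$.
\end{proof}

\paragraph{Consequences.}
We can now prove the theorems of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) follows from Theorems~\ref{thm:affine} and~\ref{thm:barriers}. In the other cases we may assume that $t$ is finite, and Theorem~\ref{thm:ub-main} gives the upper bound. The guarantee comes from Theorems~\ref{thm:fib} and~\ref{thm:affine} in case (b), from Theorems~\ref{thm:ktwo} and~\ref{thm:stwo} in case (d), and from Theorem~\ref{thm:affine} in case (e). In case (c), we use the Lowest-Cost-Path algorithm of~\cite{LS}, which is $\gamma_t$-competitive for $\omp_3(1,t)$.
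\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The left inequality is Theorem~\ref{thm:barriers}. Theorem~\ref{thm:affine} gives the last statement, as well as
\[
1-\rho^*\le\frac{a+b}{1+a+b}\le\frac1{m+2}+b.
\]
If $b\le1/t$, we are done. Otherwise $(1+b)^t=1/(a+b)\le\min\{m+1,t\}$. Since $b\le\log_2(1+b)$ on $[0,1]$, this gives $b\le\log_2(1+\min\{m,t\})/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Theorems~\ref{thm:twotwo} and~\ref{thm:general} give
\[
\frac1{16t+12}\le\frac34-\rho^*(2,2,t)\le\frac{\log_23}{t}.
\]
The other two ratios equal $\Gamma_{2,t}$ by Theorem~\ref{thm:main}(d). Since $0\le2/3-\gamma_t\le2^{-t}$, we have $S_t(\gamma_t)=3-O((2/3)^t)$. Hence $\Gamma_{2,t}=3/4-O((2/3)^t)$.
\end{proof}

\section{Offline-vertex-weighted Setting}\label{sec:weighted}

Let $\womp_K(s,t)$ denote the model with arbitrary nonnegative weights on $L$. Lemma~\ref{lem:hvp}(i) holds with weights, so it is enough to find rules that are linear in $v$.

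\begin{theorem}\label{thm:weighted}
The optimal deterministic ratio for $\womp_\infty(s,t)$ equals the unweighted ratio $\Gamma_{s,t}$ if $s=1$, if $t=\infty$, or if $s=\infty$ and $t\le2$. For $s=\infty$, the ratio is at least $\Gamma_{\infty,t}$ for every $t$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. For the guarantees, take $V=[0,\max_xw(x)]$ and
\[
U_{r,c}(v)=\theta_c\psi_rv,\qquad z_c(v)=(1/\theta_c-1)v\quad(c\le s).
\]
Here $0<\theta_c<1$ for $c\le s$, $\theta_c=0$ for $c>s$, $0\le\psi_r\le1$, and $\psi_0=0$. Then (R1) holds, and (R2) holds with $1+\lambda=1/\theta_0$. With the convention $\psi_{t+1}=1$, conditions (R3) and (R4) both follow from
\[
\psi_r\le\frac1{\theta_c}-1+\theta_{c+1}\psi_{r-1}\qquad(0\le c\le s,\ 1\le r\le t+1).
\]
For $t=\infty$, only $r=\infty$ is needed. We use the following choices.
\begin{itemize}[itemsep=2pt]
\item For $t=\infty$ and finite $s$, let $\psi_\infty=1$ and $\theta_c=(s-c+1)/(s-c+2)$. Equality holds.
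\item For $s=1$ and finite $t$, let $\theta_0=\gamma_t$, $\theta_1=1/2$, and $\psi_r=\bigl(\sum_{i=0}^{r-1}2^{-i}\bigr)/S_t(1/2)$. Equality holds for $c=0$, and the right side is $1$ for $c=1$.
\item For $s=\infty$ and finite $t$, let $\theta_c=\theta=\Gamma_{\infty,t}$ and $\psi_r=(1-\theta^r)/\theta$. Equality holds, and $\psi_{t+1}=1$ because $\theta^{t+1}+\theta=1$.
\end{itemize}
In each case Lemma~\ref{lem:hvp}(i) gives the ratio $\theta_0=\Gamma_{s,t}$. For $s=t=\infty$, let $s\to\infty$ in the first case.
\end{proof}

\end{document}
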